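# A short proof of quasi-invariance of Gaussian measures for the cubic fractional NLS on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the quasi-invariance theorem of Forlano and Trenberth. One deterministic estimate, proved with the Cauchy–Schwarz inequality, covers their whole range of parameters. Liouville's theorem then finishes the proof.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ carry normalised measure. Write $\langle x\rangle=(1+x^2)^{1/2}$ and $\|f\|_{H^s}^2=\sum_n\langle n\rangle^{2s}|\hat f(n)|^2$. For $\alpha>\frac12$ and $\kappa=\pm1$, consider
$$i\partial_tu+(-\partial_x^2)^\alpha u=\kappa|u|^2u\qquad\text{on }\mathbb T. \tag{1}$$
Let $\mu_s$ be the law of $\sum_n g_n\langle n\rangle^{-s}e^{inx}$, where the real and imaginary parts of the $g_n$ are independent standard Gaussians. Then $\mu_s(H^\sigma)=1$ for every $\sigma<s-\frac12$.

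### Known results

Continuing work of Tzvetkov [Tz] and Oh–Tzvetkov [OT], Forlano and Trenberth [FT, Theorem 1.2] proved that $\mu_s$ is quasi-invariant under the flow of (1) in two cases:

- **(i)** $\alpha\ge1$ and $s>\max(\frac23,\frac{11}6-\alpha)$;
- **(ii)** $\frac12<\alpha<1$ and $s>\frac{10\alpha+7}{12}$.

They also proved a local-in-time version for $\frac12<\alpha<1$ and $s>\min(1,\frac{11}6-\alpha)$ [FT, Theorem 1.3]. Their proof uses a gauge transform and two energy estimates, obtained by a long analysis of frequency cases and the divisor bound. It also needs weighted Gaussian measures, large deviation estimates and a Yudovich argument.

Forlano and Seong [FS] enlarged the range to $s>\frac12$ for $\alpha\ge1$ and, locally in time, to $s>\frac32-\alpha$ for $\alpha<1$. Their proof rests on space-time energy estimates in Bourgain spaces. These are proved separately for $\alpha\ge1$ and $\alpha<1$, using linear and bilinear Strichartz estimates. For $\alpha>1$, Forlano and Tolomeo [FTo] reached some $s\le\frac12$ for the renormalised equation.

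### Statement

Throughout the paper we assume
$$\alpha>\tfrac12,\qquad s>s_0:=\max\left(\tfrac23,\ \tfrac54-\tfrac\alpha2\right),$$
and we put $\beta=s-\alpha$. These assumptions say exactly that every $\sigma<s-\frac12$ sufficiently close to $s-\frac12$ satisfies
$$\sigma>\beta,\qquad 3\sigma>\tfrac12,\qquad 3\sigma-\beta>1. \tag{2}$$
Fix such a $\sigma$. Implicit constants depend only on the exponents.

The phase space is $H=L^2$ if $\alpha\ge1$, and $H=H^\sigma$ if $\alpha<1$. Let $\Phi_t$ be the flow of (1). It is defined on the open set $D_t\subset H$ of data whose solutions exist up to time $t$.

**Theorem.** *For every $t\in\mathbb R$ and every Borel set $A\subset H$ with $\mu_s(A)=0$,*
$$\mu_s\{f\in D_t:\ \Phi_tf\in A\}=0 .$$

This contains both theorems of [FT]. Indeed, $s_0<1$. Also $s_0\le\max(\frac23,\frac{11}6-\alpha)$, because $\frac54-\frac\alpha2$ is the average of $\frac23$ and $\frac{11}6-\alpha$. So all their parameters are admissible.

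In case (i), $D_t=H$ by Proposition 1 below. In case (ii), choose $\sigma>\frac{10\alpha+1}{12}$. Then $D_t=H$ by a theorem of Demirbas, Erdoğan and Tzirakis [DET, Theorem 2]: for $\frac12<\alpha<1$, equation (1) is globally well posed in $H^\sigma$ whenever $\sigma>\frac{10\alpha+1}{12}$. In both cases, applying the Theorem at times $\pm t$ shows that $(\Phi_t)_*\mu_s$ and $\mu_s$ are mutually absolutely continuous. The local version follows because the existence time is bounded below on bounded sets.

### What is new

The contribution is the proof. Our range of parameters contains that of [FT], but it is smaller than that of [FS].

The quartic correction to the $H^s$ norm used in [OT, FT] has a symbol of order $2\beta$ in every frequency region, for every $s>\frac12$. We prove this with one averaging formula. We then treat the nonlinearity $|u|^2u$ as a single function in $H^\beta$, without splitting it into resonant and non-resonant parts. The energy estimate reduces to two applications of one elementary inequality.

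The resulting deterministic estimate holds for all $s>s_0$. For $\alpha=1$, for example, it holds for $s>\frac34$, whereas the corresponding estimate in [FT] needs $s>1$. The probabilistic half of [FT] therefore becomes unnecessary. So do the gauge transform, the frequency cases and the divisor bound. Unlike the estimates of [FS], ours is proved at a fixed time and uses no Bourgain spaces or Strichartz estimates.

The final measure-theoretic step follows ideas from [PTV, DT, FS], with the limit taken against continuous functions as in [TV].

### Galerkin approximation

Let $P_N$ be the projection onto frequencies $|n|\le N$, and let $E_N=P_NL^2$. Let $\Phi^N_tf$ be the solution of
$$\partial_tu=i(-\partial_x^2)^\alpha u-i\kappa P_N(|u|^2u),\qquad u(0)=P_Nf. \tag{3}$$
This is a Hamiltonian ODE on $E_N$ that conserves the $L^2$ norm. Its flow is therefore global and, by Liouville's theorem, preserves Lebesgue measure on $E_N$.

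**Proposition 1.** *Equation (1) is locally well posed in $H$, with existence time bounded below on bounded sets. It is globally well posed if $\alpha\ge1$. For $t>0$ and $f\in D_t\cap H^\sigma$,*
$$\Phi^N_tf\to\Phi_tf\ \text{ in }H,\qquad \sup_N\sup_{0\le\tau\le t}\|\Phi^N_\tau f\|_{H^\sigma}<\infty. \tag{4}$$

This is standard Cauchy theory, which [FT] and [FS] also need. We prove it in the Appendix so that nothing is borrowed from those papers. Apart from textbook facts, the only result we quote is the global existence theorem of [DET] stated above.

## 2. Two lemmas

Let $\Gamma=\{(n_1,n_2,n_3,n_4)\in\mathbb Z^4:\ n_1-n_2+n_3-n_4=0\}$. On $\Gamma$, write
$$M=\max_i\langle n_i\rangle,\qquad j=n_1-n_2,\qquad k=n_3-n_2,$$
and, for a function $\varphi$ on $\mathbb R$,
$$[\varphi]=\varphi(n_1)-\varphi(n_2)+\varphi(n_3)-\varphi(n_4).$$
Put $\omega(x)=|x|^{2\alpha}$ and $w(x)=\langle x\rangle^{2s}$.

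The first bound below is due to [DET] for $\alpha<1$ and to [FT] for $\alpha>1$. Versions of the second appear in [FT] (for $s>1$) and in [FS]. We prove both at once.

**Lemma 2.** *On $\Gamma$ we have $|[\omega]|\sim|jk|\,M^{2\alpha-2}$ and $|[w]|\lesssim|jk|\,M^{2s-2}$.*

*Proof.* If $jk=0$, both brackets vanish. Otherwise we may assume by symmetry that $1\le|j|\le|k|$. For $\varphi\in\{\omega,w\}$, the derivative $\varphi'$ is locally absolutely continuous, so
$$[\varphi]=-jk\int_0^1\!\!\int_0^1\varphi''(n_2+pj+qk)\,dq\,dp .$$

Let $\gamma>-1$. The function $(x,y)\mapsto\int_0^1|x+qy|^\gamma dq$ is positive and continuous on $\mathbb R^2\setminus\{0\}$, and homogeneous of degree $\gamma$. It is therefore comparable to $(|x|+|y|)^\gamma$. Since $|n_2+pj|+|k|\sim|n_2|+|k|\sim M$ for $0\le p\le1$, we get
$$\int_0^1\!\!\int_0^1|n_2+pj+qk|^\gamma\,dq\,dp\sim M^\gamma. \tag{5}$$

As $\omega''(x)=2\alpha(2\alpha-1)|x|^{2\alpha-2}$, this proves the first claim. For the second, note that $|w''(x)|\lesssim\langle x\rangle^{2s-2}$. If $s\le1$, this is at most $|x|^{2s-2}$, and (5) applies. If $s>1$, it is at most $M^{2s-2}$, because $x=n_2+pj+qk$ lies in the convex hull of the $n_i$. ∎

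The second lemma is a form of the classical Sobolev multiplication law.

**Lemma 3.** *Let $\gamma,a_1,\dots,a_4\in\mathbb R$. Suppose that any two of the $a_i$ sum to more than $\gamma$, any three to more than $\gamma+\frac12$, and all four to more than $\gamma+1$. Then*
$$\sum_\Gamma M^\gamma\prod_{i=1}^4|\hat f_i(n_i)|\lesssim\prod_{i=1}^4\|f_i\|_{H^{a_i}}.$$

*Proof.* Choose $\theta>\frac12$ so that the sums of three exceed $\gamma+\theta$ and the sum of all four exceeds $\gamma+2\theta$. Put $M_i=\langle n_i\rangle$.

After changing the signs of $n_2$ and $n_4$, the statement is symmetric in the four indices. So we may restrict the sum to $M_1\ge M_2\ge M_3\ge M_4$. Then $M=M_1\le3M_2$, and the three hypotheses give in turn
$$M^\gamma\prod_iM_i^{-a_i}\lesssim M_3^{\gamma-a_1-a_2-a_3}M_4^{-a_4}\le M_3^{-\theta}M_4^{\gamma+\theta-a_1-a_2-a_3-a_4}\le (M_3M_4)^{-\theta}.$$

Put $c_i(n)=\langle n\rangle^{a_i}|\hat f_i(n)|$. For fixed $n_3$ and $n_4$, Cauchy–Schwarz bounds the sum of $c_1(n_1)c_2(n_2)$ by $\|c_1\|_{\ell^2}\|c_2\|_{\ell^2}$. It also gives $\sum_n\langle n\rangle^{-\theta}c_i(n)\lesssim\|c_i\|_{\ell^2}$ for $i=3,4$. ∎

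We need two consequences:
$$\big\||u|^2u\big\|_{H^\beta}\lesssim\|u\|_{H^\sigma}^3, \tag{6}$$
$$\sum_\Gamma M^{2\beta}\,|\hat u(n_1)\hat u(n_2)\hat u(n_3)\hat h(n_4)|\lesssim\|u\|_{H^\sigma}^3\|h\|_{H^\beta}. \tag{7}$$
In (7), $h$ may occupy any of the four positions. Both follow from Lemma 3, the first by duality, with the choices below. The last three columns list the sums of the $a_i$ minus $\gamma$.

| | $\gamma$ | $(a_i)$ | two | three | four |
|---|---|---|---|---|---|
| (6) | $0$ | $(\sigma,\sigma,\sigma,-\beta)$ | $2\sigma,\ \ \sigma-\beta$ | $3\sigma,\ \ 2\sigma-\beta$ | $3\sigma-\beta$ |
| (7) | $2\beta$ | $(\sigma,\sigma,\sigma,\beta)$ | $2\sigma-2\beta,\ \ \sigma-\beta$ | $3\sigma-2\beta,\ \ 2\sigma-\beta$ | $3\sigma-\beta$ |

The hypotheses of Lemma 3 hold by (2), since
$$3\sigma-2\beta>2\sigma-\beta=\tfrac12(\sigma-\beta)+\tfrac12(3\sigma-\beta)>\tfrac12 .$$

## 3. The energy estimate

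**Proposition 4.** *If $u$ solves (3) and $\|u(\tau)\|_{H^\sigma}\le B$ for $0\le\tau\le t$, then*
$$\Big|\,\|u(t)\|_{H^s}^2-\|u(0)\|_{H^s}^2\Big|\le C(B^4+tB^6),$$
*where $C$ depends only on $\alpha$, $s$ and $\sigma$.*

*Proof.* Put
$$h=-i\kappa P_N(|u|^2u),\qquad U=\hat u(n_1)\overline{\hat u(n_2)}\hat u(n_3)\overline{\hat u(n_4)}.$$
Then $\partial_t\hat u(n)=i\omega(n)\hat u(n)+\hat h(n)$, and all sums below are finite.

The quantity $\operatorname{Im}U$ is unchanged by $n_1\leftrightarrow n_3$ and by $n_2\leftrightarrow n_4$. It changes sign under $(n_1,n_3)\leftrightarrow(n_2,n_4)$. Hence
$$\frac d{dt}\|u\|_{H^s}^2=2\kappa\sum_\Gamma w(n_4)\operatorname{Im}U=-\frac\kappa2\sum_\Gamma[w]\operatorname{Im}U .$$

By Lemma 2, we can write $[w]=m\,[\omega]$ on $\Gamma$, with $m$ real and $|m|\lesssim M^{2\beta}$. (Take $m=0$ when $jk=0$.) Define $R=\sum_\Gamma m\operatorname{Re}U$. Then
$$\frac{dR}{dt}=-\sum_\Gamma[w]\operatorname{Im}U+Q,$$
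where $Q$ is the sum of the four expressions obtained from $R$ by replacing one copy of $u$ with $h$. Therefore
$$\frac d{dt}\Big(\|u\|_{H^s}^2-\frac\kappa2R\Big)=-\frac\kappa2Q .$$

By (7), (6) and $\beta<\sigma$,
$$|R|\lesssim B^3\|u\|_{H^\beta}\le B^4,\qquad |Q|\lesssim B^3\|h\|_{H^\beta}\lesssim B^6 .$$
Integrating over $[0,t]$ proves the claim. ∎

## 4. Proof of the Theorem

We may assume $t>0$, since $u(t)\mapsto\overline{u(-t)}$ preserves (1) and complex conjugation preserves $\mu_s$. For $B\in\mathbb N$, define the Borel set
$$G_B=\{f\in D_t:\ \|\Phi^N_\tau f\|_{H^\sigma}\le B\ \text{ for all }N\text{ and all }\tau\in[0,t]\}.$$
By (4), these sets cover $D_t$ up to a $\mu_s$-null set.

Under $\mu_s$, the projection $P_Nf$ has Lebesgue density $\rho_N(v)=Z_N^{-1}\exp(-\frac12\|v\|_{H^s}^2)$ on $E_N$. By Proposition 4,
$$\rho_N(v)\le C_B\,\rho_N(\Phi^N_tv)\quad\text{for }v\in P_NG_B,\qquad C_B:=e^{C(B^4+tB^6)}.$$

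Let $F\ge0$ be bounded and continuous on $H$. Since $\Phi^N_t$ preserves Lebesgue measure on $E_N$,
$$\int_{G_B}F(\Phi^N_tf)\,d\mu_s(f)\le C_B\int_{E_N}F(\Phi^N_tv)\,\rho_N(\Phi^N_tv)\,dv=C_B\int F(P_Nf)\,d\mu_s(f).$$
Let $N\to\infty$. By (4) and dominated convergence,
$$\int_{G_B}F\circ\Phi_t\,d\mu_s\le C_B\int F\,d\mu_s .$$

The indicator of an open set is an increasing limit of such functions $F$. Hence
$$\mu_s\big(G_B\cap\Phi_t^{-1}(A)\big)\le C_B\,\mu_s(A)$$
for all open $A$, and then for all Borel $A$ by outer regularity of $\mu_s$. If $\mu_s(A)=0$, taking the union over $B$ proves the Theorem. ∎

## Appendix. Proof of Proposition 1

The results of this appendix are essentially known; see [B, DET, FT].

### The contraction scheme

Write $S(t)=e^{it(-\partial_x^2)^\alpha}$ and $\mathcal DF(t)=\int_0^tS(t-\tau)F(\tau)\,d\tau$. Let $I=[0,T]$ with $T\le1$. Below we choose a Banach space $X\subset C(I;H)$ such that
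$$\|S(t)f\|_X\lesssim\|f\|_H,\qquad \|\mathcal D(u_1\overline{u_2}u_3)\|_X\lesssim T^{1/8}\prod_{i=1}^3\|u_i\|_X. \tag{8}$$
In each case, $X$ is $C(I;H)$ or its intersection with a space $L^4(I;W^{r,4})$, where $W^{r,4}$ is the Bessel potential space. By M. Riesz's theorem on partial Fourier sums, the $P_N$ are uniformly bounded on $X$ and converge strongly to $P_\infty:=\mathrm{Id}$.

Given $L>0$, estimate (8) provides $T=T(L)>0$ such that all the maps
$$\Lambda_{N,f}\,u=P_N\big(S(t)f-i\kappa\mathcal D(|u|^2u)\big),\qquad N\le\infty,\quad\|f\|_H\le L,$$
are $\frac12$-contractions of one ball in $X$. Their fixed points solve (3), or (1) if $N=\infty$. They are Lipschitz in $f$, uniformly in $N$.

Estimate (8) also gives uniqueness in $X$. The Bourgain-space solutions used in [DET, FT] are absolutely convergent superpositions of waves $e^{it\lambda}S(t)f_\lambda$, so they lie in $X$. Our flow is therefore the same as theirs.

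If $u=\Lambda_{\infty,f}\,u$ and $u^N=\Lambda_{N,f_N}u^N$, then
$$\|u^N-u\|_X\le2\|\Lambda_{N,f_N}u-u\|_X\lesssim\|f_N-f\|_H+\|P_Nu-u\|_X .$$
The right side tends to $0$ if $f_N\to f$. For $f\in D_t$, take $L=1+\sup_{0\le\tau\le t}\|\Phi_\tau f\|_H$ and iterate over finitely many intervals. This gives $\Phi^N_\tau f\to\Phi_\tau f$ in $H$, uniformly for $\tau\in[0,t]$.

When $\alpha<1$ we have $H=H^\sigma$, so this proves (4). It remains to verify (8) and, when $\alpha\ge1$, global existence and the $H^\sigma$ bound.

### An $L^4$ estimate

Let $\delta=\max(1-\alpha,0)$ and $K\ge1$. If $f=P_Kf$, then on any interval $J$ of length at most $1$,
$$\|S(t)f\|_{L^4(J\times\mathbb T)}\lesssim|J|^{1/8}K^{\delta/4}\|f\|_{L^2}. \tag{9}$$

To prove this, we may take $J=[0,T]$. The function $\chi(t)=8t^{-2}\sin^2(t/2)$ is integrable, dominates $\mathbf 1_{[0,1]}$, and has Fourier transform supported in $[-1,1]$. Expanding $\iint\chi(t/T)|S(t)f|^4\,dx\,dt$ gives
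$$\|S(t)f\|_{L^4(J\times\mathbb T)}^4\lesssim T\sum_{\Gamma,\ |[\omega]|\le1/T}\ \prod_{i=1}^4|\hat f(n_i)| .$$
By Lemma 2, every term has $\min(|j|,|k|)\lesssim T^{-1/2}K^\delta$. For a fixed value of $j$, or of $k$, the sum is at most $\|f\|_{L^2}^4$ by Cauchy–Schwarz. This proves (9).

We also use the standard product inequality
$$\|fg\|_{H^\sigma}\lesssim\|f\|_{H^\sigma}\|g\|_{L^\infty}+\|f\|_{L^\infty}\|g\|_{H^\sigma}. \tag{10}$$

### The case $\alpha<1$

If $\sigma>\frac12$, take $X=C(I;H^\sigma)$. Then (8) holds because $H^\sigma$ is an algebra. This is all that case (ii) requires.

Suppose $\sigma\le\frac12$, which matters only for the local-in-time statement. By (2) and $s>\sigma+\frac12$, we have $\sigma>\frac34-\frac\alpha2>\frac14+\frac\delta4$. Choose $r$ with $\frac14<r<\sigma-\frac\delta4$, and take $X=C(I;H^\sigma)\cap L^4(I;W^{r,4})$.

Summing (9) over dyadic frequency blocks gives the first estimate in (8). Minkowski's inequality, (10) and the embedding $W^{r,4}\subset L^\infty$ then give
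$$\|\mathcal D(u_1\overline{u_2}u_3)\|_X\lesssim\|u_1\overline{u_2}u_3\|_{L^1(I;H^\sigma)}\lesssim T^{1/2}\prod_i\|u_i\|_X .$$

### The case $\alpha\ge1$

Take $X=C(I;L^2)\cap L^4(I\times\mathbb T)$. Since $\delta=0$, estimate (9) holds for all $f\in L^2$ and gives the first estimate in (8). Its dual form is
$$\Big\|\int_JS(-\tau)F(\tau)\,d\tau\Big\|_{L^2}\lesssim|J|^{1/8}\|F\|_{L^{4/3}(J\times\mathbb T)}. \tag{11}$$
This bounds $\mathcal DF$ in $C(I;L^2)$.

For the $L^4$ bound we use the decomposition of Christ and Kiselev [CK]. Up to a null set, the triangle $\{0<\tau<t<T\}$ is the disjoint union of the squares $J\times J'$, where $J$ and $J'$ are the left and right halves of a dyadic subinterval of $I$.

By (9) and (11), a square of side $2^{-l}T$ contributes to $\mathcal D$ an operator $L^{4/3}(J\times\mathbb T)\to L^4(J'\times\mathbb T)$ of norm $\lesssim(2^{-l}T)^{1/4}$. For fixed $l$ the intervals are disjoint and $\ell^{4/3}\subset\ell^4$, so the sum of these operators obeys the same bound. Summing over $l\ge1$ gives $\|\mathcal DF\|_X\lesssim T^{1/8}\|F\|_{L^{4/3}}$. Hölder's inequality now yields (8).

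Conservation of the $L^2$ norm passes from (3) to the limit, so solutions are global. Iterating the Lipschitz bound gives, uniformly in $N$, $y\in\mathbb R$ and $\tau\in[0,t]$,
$$\big\|\Phi^N_\tau\big(f(\cdot+y)\big)-\Phi^N_\tau f\big\|_{L^2}\le C(t,\|f\|_{L^2})\,\|f(\cdot+y)-f\|_{L^2}.$$
The flow $\Phi^N_\tau$ commutes with translations, and for $0<\sigma<1$,
$$\|f\|_{H^\sigma}^2\sim\|f\|_{L^2}^2+\int_0^1\|f(\cdot+y)-f\|_{L^2}^2\,\frac{dy}{y^{1+2\sigma}} .$$
This proves the bound in (4) for every exponent in $(0,1)$, in particular for $\frac34$.

For $\sigma\ge1$, inequality (10) gives $\||u|^2u\|_{H^\sigma}\lesssim\|u\|_{H^{3/4}}^2\|u\|_{H^\sigma}$. The bound in (4) then follows from (3) and Gronwall's inequality. ∎
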